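\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=33mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of two-state rigidity]{A short proof of two-state rigidity for general differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De~Philippis, Palmieri and Rindler on the $\Lrm^1$-rigidity of two incompatible states under a linear differential constraint of any order. The proof uses a mean value formula and a single test function. It needs no singular integral estimates, pseudo-differential operators or compactness theorems. Exact and approximate rigidity both follow from one linear, scale-invariant estimate.
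\end{abstract}

\maketitle

\section{Introduction}

De~Philippis, Palmieri and Rindler~\cite{DPPR} established the rigidity of two incompatible states for every operator
\begin{equation}\label{e:A}
\Acal v=\sum_{|\alpha|=k}A_\alpha\partial^\alpha v,\qquad k\ge 1,\quad A_\alpha\in\R^{n\times\ell},
\end{equation}
with constant coefficients on $\R^d$. Two states are incompatible if their difference lies outside the wave cone of Murat and Tartar~\cite{Murat,Tartar},
\[
\Lambda_\Acal:=\bigcup_{|\xi|=1}\ker\Abb(\xi),\qquad
\Abb(\xi):=(2\pi\ii)^k\sum_{|\alpha|=k}A_\alpha\xi^\alpha .
\]
With all equations understood in the sense of distributions, their result reads as follows.

\begin{theorem}[De~Philippis--Palmieri--Rindler 2018~\cite{DPPR}]\label{thm:main}
Let $\Acal$ be given by~\eqref{e:A}, let $\lambda,\mu\in\R^\ell$ satisfy $\lambda-\mu\notin\Lambda_\Acal$, and let $\Omega\subset\R^d$ be a bounded connected open set.
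\begin{itemize}
\item[(A)] The only maps $v\in\Lrm^\infty(\Omega;\R^\ell)$ with $\Acal v=0$ and $v\in\{\lambda,\mu\}$ a.e.\ are the constants $\lambda$ and $\mu$.
\item[(B)] If $v_j\in\Lrm^1(\Omega;\R^\ell)$ satisfy $\Acal v_j=0$ and
\[
\int_\Omega\dist(v_j,\{\lambda,\mu\})\dd x\to0,
\]
then a subsequence of $(v_j)$ converges in $\Lrm^1(\Omega;\R^\ell)$ to $\lambda$ or to $\mu$.
\end{itemize}
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain both parts from the following estimate.

\begin{theorem}\label{thm:est}
Let $\Acal,\lambda,\mu$ be as in Theorem~\ref{thm:main}. There are constants $c,C>0$, depending only on $\Acal$ and $\lambda-\mu$, with the following property. Let $\Omega\subset\R^d$ be open and bounded, let $K\subset\Omega$ be compact and connected, and let $0<\eps\le c\dist(K,\partial\Omega)^d$. If $v\in\Lrm^1(\Omega;\R^\ell)$ satisfies
\[
\Acal v=0\qquad\text{and}\qquad\int_\Omega\dist(v,\{\lambda,\mu\})\dd x\le\eps,
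\]
then
\[
\min_{\nu\in\{\lambda,\mu\}}\int_K|v-\nu|\dd x\le C\eps .
\]
\end{theorem}

For bounded sequences of gradients, Theorem~\ref{thm:main} goes back to Ball and James~\cite{BJ}, and the divergence was treated by Garroni and Nesi~\cite{GN}. The proof of the general case in~\cite{DPPR} localizes the equation with a cut-off function and then inverts it in Fourier space. Part~(B) then calls on the Dunford--Pettis theorem, the weak-type endpoint of the H\"ormander--Mihlin theorem, the composition and $\Lrm^p$-boundedness theorems for pseudo-differential operators, the compactness of Bessel potentials, and a convergence lemma for non-negative functions from~\cite{DPR}.

Gallenm\"uller and Wiedemann~\cite[Section~3]{GW} later gave a Young measure version for first-order operators. They also use the weak-type multiplier theorem, and they pass from the torus to a domain under a constant-rank assumption. Gennaioli and Rindler~\cite{GR} replace Fourier methods by the heat flow in the related study of $\Lrm^1$-concentrations, again for first-order operators. On the quantitative side, two-well estimates for gradients are proved in~\cite{CM,DLS}, and an $\Lrm^2$ lower bound for general $\Acal$ under prescribed boundary data in~\cite{RRT}. We do not know of an earlier statement of Theorem~\ref{thm:est} for general $\Acal$.

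We keep the starting point of~\cite{DPPR,DPR}, namely that $|\Abb(\xi)(\lambda-\mu)|^2$ is the symbol of a scalar elliptic operator $L$. The rest is simplified in three ways.

First, we never multiply $v$ by a cut-off function. We compare the indicator function of a phase with its average against a compactly supported mean value kernel of $L$, and so no commutator appears.

Second, the fact that the error is small only in $\Lrm^1$ is dealt with by Vitali's covering lemma and one exchange of integrals (Lemma~\ref{lm:weight}). The only multiplier estimate needed is Plancherel's theorem.

Third, no limit function has to be extracted and identified. The average is a Lipschitz function close to an indicator function, so it cannot cross the level $1/2$, and this selects the phase.

Both lemmas below are proved in full, and both rest on classical ideas. Lemma~\ref{lm:mean} is the standard construction of a parametrix, see~\cite[Section~7.1]{Hormander}; for mean value formulas of general equations see~\cite{Zalcman}. Lemma~\ref{lm:weight} combines the exceptional set of Calder\'on and Zygmund~\cite{CZ} with the usual proof of the Carleson embedding for Bergman spaces~\cite{Hastings,Luecking}. It acts as a dual substitute for a weak-type inequality (Remark~\ref{rmk:weak}). That $\Lrm^2$-bounds and locality can replace kernel estimates in such inequalities is also a known principle; see~\cite{Auscher} and, for recent arguments of this kind for Riesz transforms, \cite{OSS,Ouhabaz}.

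\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:est}}

After subtracting $\mu$ from all maps and from both states, we have $\mu=0$ and $\lambda\notin\Lambda_\Acal$. The letter $C$ denotes constants that depend only on $\Acal$ and $\lambda$. Integrals and norms are taken over $\R^d$ unless another set is indicated, $B_r:=B_r(0)$, and $\hat u(\xi)=\Fcal u(\xi):=\int u(x)e^{-2\pi\ii x\cdot\xi}\dd x$.

Let $\Acal^*$ be the formal adjoint of $\Acal$. The scalar operator
\[
Lu:=\lambda\cdot\Acal^*\Acal(\lambda u)\qquad\text{has the symbol}\qquad p(\xi):=|\Abb(\xi)\lambda|^2 .
\]
This polynomial is homogeneous of degree $2k$, and it is positive for $\xi\neq0$ because $\lambda\notin\Lambda_\Acal$. On vector fields, $L$ acts componentwise.

\begin{lemma}\label{lm:mean}
There is a real, even $\rho\in\Crm^\infty_c(B_1)$ such that for every $r>0$ the kernel $\rho_r:=r^{-d}\rho(\,\cdot\,/r)$ satisfies
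\begin{equation}\label{e:par}
u-\rho_r*u=F_r*Lu\qquad\text{for all distributions $u$ on $\R^d$,}
\end{equation}
where $F_r$ is a distribution with compact support in $B_r$. In particular, if $Lu=0$ in an open set $U$, then $u$ is smooth in $U$ and
\begin{equation}\label{e:mean}
|u(y)|^2=|\rho_r*u(y)|^2\le\frac{C}{r^d}\int_{B_r(y)}|u|^2\dd x\qquad\text{whenever }B_r(y)\subset U.
\end{equation}
\end{lemma}

\begin{proof}
Fix a real, even $\eta\in\Crm_c^\infty(B_1)$ that equals $1$ near $0$, and let $\Phi:=\Fcal^{-1}[(1-\eta)/p]$. This tempered distribution is real and even, and $L\Phi=\delta_0-\Fcal^{-1}\eta$. By homogeneity, the smooth function $\Delta^N\hat\Phi$ is $O(|\xi|^{-2N})$ at infinity, so $|x|^{2N}\Phi\in\Crm^j(\R^d)$ as soon as $2N>j+d$. Hence $\Phi$ is smooth away from $0$. Set $F:=\eta\Phi$ and
\[
\rho:=\delta_0-LF=\Fcal^{-1}\eta+L\bigl((1-\eta)\Phi\bigr).
\]
The first expression shows that $\supp\rho\subset\supp\eta$, and the second that $\rho$ is smooth. With $F_r:=r^{2k-d}F(\,\cdot\,/r)$ we get $\delta_0-\rho_r=LF_r$, which gives~\eqref{e:par}. If $Lu=0$ in $B_r(y)$, then $F_r*Lu$ vanishes near $y$. So $u=\rho_r*u$ near $y$, and~\eqref{e:mean} follows from the Cauchy--Schwarz inequality.
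\end{proof}

The second lemma lets us pair an $\Lrm^1$ error with an $\Lrm^2$ test field, provided that the field is annihilated by $L$ on a small set.

\begin{lemma}\label{lm:weight}
For every non-negative $f\in\Lrm^1(\R^d)$ there is an open set $U$ with $|U|\le3^d\|f\|_{\Lrm^1}$ such that
\[
\int f|h|^2\dd x\le C\int|h|^2\dd x\qquad\text{for all $h\in\Lrm^2(\R^d;\R^\ell)$ with $Lh=0$ in $U$.}
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of all open balls $B$ with $\int_Bf\dd x>|B|$. By Vitali's covering lemma, each compact subset of $U$ is covered by the triples of finitely many disjoint balls of this kind. Thus $|U|\le3^d\|f\|_{\Lrm^1}$. Since $f\le1$ at every Lebesgue point outside $U$, it remains to estimate the integral over $U$.

Put $s(x):=\dist(x,\R^d\setminus U)$. For $x\in U$ the ball $B_{2s(x)}(x)$ is not contained in $U$, so
\begin{equation}\label{e:carl}
\int_{B_{s(x)}(x)}f\dd y\le\int_{B_{2s(x)}(x)}f\dd y\le Cs(x)^d .
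\end{equation}
Let $y\in U$. If $|x-y|<s(y)/2$, then $s(y)/2<s(x)<2s(y)$. Therefore~\eqref{e:mean} with $r=s(y)/2$ yields
\[
|h(y)|^2\le C\int_{\{x\in U\,:\,|x-y|<s(x)\}}\frac{|h(x)|^2}{s(x)^d}\dd x .
\]
Multiply by $f(y)$, integrate over $y\in U$, and exchange the integrals. By~\eqref{e:carl}, the result is at most $C\int_U|h|^2\dd x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $r:=\dist(K,\partial\Omega)/3$ and $K_t:=K+B_t$. We take $c\le3^{-d}$, so that $\eps\le r^d$. Extend $v$ by zero and let $\chi$ be the indicator function of $E:=\{|v-\lambda|<|v|\}$. Then $\|v-\lambda\chi\|_{\Lrm^1}\le\eps$. A sufficiently fine mollification $w\in\Crm_c^\infty(\R^d;\R^\ell)$ of $v$ satisfies
\[
\Acal w=0\ \text{ in }K_{2r},\qquad\|z\|_{\Lrm^1}\le2\eps,\quad\text{where }z:=\lambda\chi-w .
\]
Set $g:=\rho_r*\chi$ and note that $|g|\le C$ and $|\nabla g|\le C/r$.

\medskip\noindent
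\emph{Step 1: $\chi$ is close to $g$.} Let $U$ be the set given by Lemma~\ref{lm:weight} for $f=|z|$, and define
\[
\phi:=(\chi-g)\mathbf 1_{K_r\setminus U},\qquad
h:=\Fcal^{-1}[m\hat\phi],\qquad
m(\xi):=\frac{\Abb(\xi)^*\Abb(\xi)\lambda}{p(\xi)} .
\]
The multiplier $m$ is $\R^\ell$-valued, even and bounded, and $\lambda\cdot m=1$. Hence $h$ is $\R^\ell$-valued and
\[
\|h\|_{\Lrm^2}\le C\|\phi\|_{\Lrm^2},\qquad\lambda\cdot h=\phi,\qquad Lh=\Acal^*\Acal(\lambda\phi).
\]
The last identity shows that $Lh=0$ in $U$, since $\phi$ vanishes there. Together with~\eqref{e:par} it also shows that $h-\rho_r*h=\Acal^*\Psi$, where the distribution $\Psi:=F_r*\Acal(\lambda\phi)$ has compact support in $K_{2r}$. Consequently,
\[
\int w\cdot(h-\rho_r*h)\dd x=\langle\Psi,\Acal w\rangle=0 .
\]
We now use, in this order, that $\rho_r$ is even, the last display, the Cauchy--Schwarz inequality and Lemma~\ref{lm:weight}:
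\begin{align*}
\|\phi\|_{\Lrm^2}^2=\int(\chi-\rho_r*\chi)\,\phi\dd x
&=\int\lambda\chi\cdot(h-\rho_r*h)\dd x
=\int z\cdot(h-\rho_r*h)\dd x\\
&\le\|z\|_{\Lrm^1}^{1/2}\Bigl(\int|z|\,|h|^2\dd x\Bigr)^{1/2}
+\|z\|_{\Lrm^1}\|\rho_r\|_{\Lrm^2}\|h\|_{\Lrm^2}\\
&\le C\bigl(\eps^{1/2}+\eps r^{-d/2}\bigr)\|\phi\|_{\Lrm^2}.
\end{align*}
As $\eps\le r^d$, this gives $\|\phi\|_{\Lrm^2}^2\le C\eps$, and so
\begin{equation}\label{e:key}
\int_{K_r}|\chi-g|^2\dd x\le\|\phi\|_{\Lrm^2}^2+C|U|\le C\eps .
\end{equation}

\medskip\noindent
\emph{Step 2: $g$ does not cross the level $1/2$.} Suppose that $g(x)=1/2$ for some $x\in K$. Since $|\nabla g|\le C/r$ and $\chi\in\{0,1\}$, we then have $|\chi-g|\ge1/4$ on a ball $B_{r/C}(x)\subset K_r$. By~\eqref{e:key} this forces $r^d\le C\eps$, which is false if $c$ is small enough.

Since $K$ is connected, either $g<1/2$ on all of $K$ or $g>1/2$ on all of $K$. In the first case $|\chi-g|>1/2$ on $K\cap E$, so~\eqref{e:key} gives $|K\cap E|\le C\eps$ and
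\[
\int_K|v|\dd x\le\eps+|\lambda|\,|K\cap E|\le C\eps .
\]
In the second case the same argument gives $|K\setminus E|\le C\eps$ and $\int_K|v-\lambda|\dd x\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(A) is part~(B) for a constant sequence. To prove~(B), fix a compact connected set $K\subset\Omega$. We apply Theorem~\ref{thm:est} on $K$, and on $\Omega\setminus K$ we use that $|v_j-\nu|\le\dist(v_j,\{\lambda,0\})+|\lambda|$ for both $\nu\in\{\lambda,0\}$. This gives
\[
\limsup_{j\to\infty}\,\min_{\nu\in\{\lambda,0\}}\int_\Omega|v_j-\nu|\dd x\le|\lambda|\,|\Omega\setminus K| .
\]
The right-hand side can be made arbitrarily small: take for $K$ finitely many closed balls that fill most of $\Omega$, joined by paths in $\Omega$. Hence the minimum tends to $0$, and one of the two states attains it for infinitely many $j$.
\end{proof}

The proof is now complete; the two remarks below are not needed for it.

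\begin{remark}\label{rmk:weak}
The argument becomes shorter still if one is willing to quote, as in~\cite{DPPR}, the weak-type multiplier theorem. Since $m$ is homogeneous of degree $0$ and smooth away from $0$, that theorem says that $Tu:=\Fcal^{-1}[m\cdot\hat u]$ satisfies $|\{|Tu|>t\}|\le C\|u\|_{\Lrm^1}/t$ for $u\in\Lrm^1\cap\Lrm^2$ and $t>0$. By~\eqref{e:par}, the function $T(w-\rho_r*w)=F_r*(\lambda\cdot\Acal^*\Acal w)$ vanishes in $K_r$. Thus
\[
\chi-g=T(z-\rho_r*z)\quad\text{in }K_r,\qquad\text{and so}\qquad|K_r\cap\{|\chi-g|>t\}|\le C\eps/t .
\]
As $\chi-g$ is bounded, integration against $2t\dd t$ gives~\eqref{e:key}. The only purpose of Lemma~\ref{lm:weight} is to avoid this citation.
\end{remark}

\begin{remark}\label{rmk:lo}
Theorem~\ref{thm:est} also implies the extension of~(B) in the closing remark of~\cite{DPPR}, where $\Acal v_j=0$ is relaxed to
\[
\Acal v_j+\sum_{|\alpha|<k}A_\alpha\partial^\alpha v_j=\sum_{|\beta|=k}\partial^\beta f_j^\beta,\qquad\|f_j^\beta\|_{\Lrm^1(\Omega)}\to0 .
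\]
Here we do not assume $\mu=0$, and $C$ may depend on $\lambda$, $\mu$ and all the coefficients.

Fix a compact connected $K\subset\Omega$ and a small $R>0$. Let $Q$ be a closed cube of a grid of side $R$ that meets $K$, and let $Q'\subset\Omega$ be the interior of the concentric cube $5Q$. For $|\alpha|<k$, integration in $x_1$ writes $A_\alpha v_j=\partial_1^{k-|\alpha|}u_j^\alpha$ in $Q'$, with $\|u_j^\alpha\|_{\Lrm^1(Q')}\le CR\|v_j\|_{\Lrm^1(Q')}$. Hence, for large $j$,
\[
\Acal v_j-\sum_{|\beta|=k}\partial^\beta e_j^\beta=0\quad\text{in }Q',\qquad\text{with }\|e^\beta_j\|_{\Lrm^1(Q')}\le CR^{d+1}.
\]
This is a constraint of the form~\eqref{e:A} on the pair $(v_j,e_j)$, and $(\lambda-\mu,0)$ is not in its wave cone. For small $R$, Theorem~\ref{thm:est} with the states $(\lambda,0)$ and $(\mu,0)$ provides $\nu_{Q,j}\in\{\lambda,\mu\}$ such that
\[
\int_{3Q}|v_j-\nu_{Q,j}|\dd x\le CR^{d+1}.
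\]
The states assigned to two touching cubes differ by at most $CR$, so they agree if $R$ is small. As $K$ is connected, they all agree. Summing over $Q$ gives $\min_\nu\int_K|v_j-\nu|\dd x\le CR|\Omega|$ for large $j$. Let $j\to\infty$, then $R\to0$, and conclude as in the proof of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
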